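\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Universal coefficients and choice in HoTT]
{The Universal Coefficient Theorem in Homotopy Type Theory Is Equivalent to Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\pto}{\to_*}
\newcommand{\pt}{\mathrm{pt}}
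\newcommand{\join}{\star}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}

\begin{document}

\begin{abstract}
We determine the logical strength of the universal coefficient theorem for cohomology in homotopy type theory. For every $n\geq 2$, the theorem in degree $n$ is equivalent to the axiom of choice for set-indexed families of $n$-types, and so is the surjectivity of $H^n(X;A)\to\Hom(H_nX,A)$ alone. Restricted to types with finitely generated homology, the theorem is equivalent to the law of excluded middle. For types with finitely presented homology we prove it without additional axioms, for arbitrary coefficients. As an application, homology groups of such types can be read off from computations with the cohomological Serre spectral sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homology and cohomology play complementary roles in algebraic topology. Cohomology has a product, which makes it the easier of the two to compute, while homology is the one that the Hurewicz theorem connects to homotopy groups. One passes between them by the universal coefficient theorem of Eilenberg and Mac Lane \cite{EM}. Classically, it provides for every space $X$ and abelian group $A$ a split exact sequence
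\begin{equation}\label{eq:uct}
0\to\Ext(H_{n-1}X,A)\to H^n(X;A)\xrightarrow{\ \kappa\ }\Hom(H_nX,A)\to 0 .
\end{equation}
The textbook proof is pure algebra: the groups in question come from one chain complex of free abelian groups, and such a complex decomposes into two-term pieces.

In homotopy type theory (HoTT), all three terms of \eqref{eq:uct} are available. Cohomology is defined by maps into Eilenberg--Mac Lane spaces (see \cite{LM}), homology by smashing with them (\cite{Gra}, \cite{vD}, \cite{CS}), and $\Ext$ by extensions (\cite{CF}). However, a type does not come with a chain complex, and the theorem itself has been missing. Christensen and Scoccola \cite{CS} list it among the absent tools of synthetic homology theory, and it motivates the work of Christensen and Flaten \cite{CF}. Kryazhev \cite{Kry1}, having made the Serre spectral sequence multiplicative, identifies it as the main obstacle to computing homotopy groups by Serre's method. His construction of the Adams spectral sequence \cite{Kry2} is arranged so as to use only the case of the lowest degree.

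In this paper we find out exactly which axioms the theorem requires. The answer depends on the class of types allowed.
\begin{itemize}
\item For types with \emph{finitely presented} homology, \eqref{eq:uct} holds constructively, for all coefficients (Corollary \ref{cor:fp}).
\item For types with \emph{finitely generated} homology, \eqref{eq:uct} in any one degree $n\geq3$ is equivalent to excluded middle (Theorem \ref{th:fg}).
\item For \emph{all} types, \eqref{eq:uct} in any one degree $n\geq2$ is equivalent to the axiom of choice for families of $n$-types indexed by sets. The surjectivity of $\kappa$ already implies this axiom (Theorem \ref{th:main-result}).
\end{itemize}
The last statement is the main result. All three are proved inside HoTT.

There were earlier indications that choice is involved. Blass \cite{Bla2} proved in set theory that the axiom of choice holds if and only if $H^1(I;A)=0$ for all sets $I$ and abelian groups $A$; see \cite{Nie} for a recent use of this criterion. Shulman \cite{Shu1} discussed Blass's results in the setting of HoTT, where a choice hypothesis enters the wedge axiom for cohomology (\cite{BF}, Section 6). Christensen and Flaten \cite{CF} showed that $\Ext^2_\ZZ$ is nonzero in some models and that it vanishes on finitely presented groups. Blass's criterion does not directly apply to our question, because the universal coefficient theorem does not say that $H^1(I;A)$ vanishes. It only identifies this group with $\Ext(\ZZ[I],A)$. Moreover, we cannot assume excluded middle.

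To get around this, we use Moore spaces. A torsor under a group killed by $m$ gives a map from the mod $m$ Moore space to an Eilenberg--Mac Lane space, and a suitable cohomology class on the fiber of this map produces a point of the torsor. Only torsors under groups of finite exponent are reached in this way. Since the exponent may vary in a family, they are enough to run a variant of the reduction to finite sets from \cite{Bla1}, \cite{Bla2}. Excluded middle comes from the same construction applied to the join of a Moore space with a proposition. The higher forms of choice are then obtained one Postnikov stage at a time.

In the other direction, we replace the decomposition of a chain complex by an induction that cones off one Moore space at each step. The difficulty here is to compute the homology of a Moore space with infinitely many cells. This is an instance of the wedge axiom for homology, which was left open in \cite{Gra}, Question 4.1. We prove the instance we need from choice, by showing that cohomology classes on an Eilenberg--Mac Lane space of a free abelian group are determined by the subgroups of finite rank.

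Here is the plan of the paper.

Section \ref{se:prelim} collects the known facts that we use and defines the two comparison maps in terms of which the theorem is stated.

Section \ref{se:presentations} proves the universal coefficient theorem for types whose homology groups have good presentations.

Section \ref{se:choice} derives excluded middle and choice from the theorem, and ends with the main result.

Section \ref{se:appls} gives applications, including one proposed in \cite{Kry1}.

The computation of the homology of a set is postponed to Section \ref{se:lemmas}.

\subsection*{AI usage statement}

This text, including its proofs, was produced by an AI model. The proofs have not been formalized.

\section{Preliminaries}\label{se:prelim}

We work in the type theory of \cite{UF} and follow its terminology. Types and groups belong to a fixed univalent universe $U$ closed under pushouts and truncations. A map is \emph{$c$-connected} if all its fibers are. When the goal is a proposition, we use data that merely exist without further comment.

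We write $X\pto Y$ for pointed maps, $X_+$ for $X$ with a disjoint basepoint, $X\join Y$ for the join and $C_f$ for the cofiber of $f$. The free abelian group on a set $I$ is $\ZZ[I]$.

\subsection{Homology and cohomology}

Let $K_qA$ be the $q$-th Eilenberg--Mac Lane space of an abelian group $A$, so that $K_0A\equiv A$ and $\Omega K_{q+1}A\simeq K_qA$. Recall that $K_1A$ is equivalent to the type of $A$-torsors, and that a path from the basepoint to a torsor is the same as a point of that torsor.

\begin{de}
For a pointed type $X$, set
$$H^q(X;A):\equiv\trunc{0}{X\pto K_qA},\qquad H_qX:\equiv\colim_j\pi_{q+j}(X\wedge K_j\ZZ).$$
Thus all our groups are reduced. They are zero for $q<0$, and the unreduced groups of $X$ are the groups of $X_+$.
\end{de}

We will use the following known facts.
\begin{enumerate}
\item[(P1)] Homology and cohomology are functors with natural suspension isomorphisms, and they take cofiber sequences to exact sequences (\cite{Gra}, \cite{vD}, \cite{LM}). Hence a pointed map $f:X\pto Y$ gives long exact sequences, whose connecting maps $\partial$ and $\delta$ are induced by $C_f\to\Sigma X$. For homology, these statements follow from the Freudenthal and Blakers--Massey theorems, applied at a single large stage $j$ of the colimit. We do not assume any statement about infinite wedges.
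\item[(P2)] If $X$ is $(m-1)$-connected and $m\geq1$, then $H_qX=0$ for $q<m$, and there is a natural isomorphism $\pi_m(X)^{ab}\simeq H_mX$ (\cite{CS}, Theorems H and S).
\item[(P3)] If $X$ is $(m-1)$-connected and $q\geq m\geq1$, then $X\pto K_qA$ is a $(q-m)$-type. For $q=m$, the functor $\pi_m$ identifies it with the set $\Hom(\pi_mX,A)$ (\cite{BvDR}, \cite{Warn}).
\item[(P4)] Let $Z$ be simply connected and let $p:Z'\pto Z$ have fiber $K_rT$, where $r\geq2$. Then $p$ is the fiber inclusion of a pointed map $Z\pto K_{r+1}T$ (\cite{BCFR}; compare \cite{Lur}, Section 7.2.2).
\item[(P5)] The join of an $a$-connected and a $b$-connected type is $(a+b+2)$-connected (\cite{Rij}). For pointed types there is a natural equivalence $X\join Y\simeq\Sigma(X\wedge Y)$. If $X$ and $Y$ are $(j-1)$-connected, then $X\vee Y\to X\times Y$ is $(2j-2)$-connected (\cite{Bru}).
\item[(P6)] For a proposition $P$, the operation $P\join -$ is a left exact modality. Its modal types are those that are contractible under the assumption $P$ (\cite{RSS}).
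\end{enumerate}

\begin{re}\label{re:connected}
If $f$ is $c$-connected, then so is its pushout $\mathbf 1\to C_f$, and therefore $C_f$ is $(c+1)$-connected. In particular, $f$ induces isomorphisms on $H_q$ and $H^q$ for $q\leq c$.
\end{re}

For a family of pointed types $X_i$ indexed by a set $I$, pointed maps out of the wedge $\bigvee_iX_i$ are the same as families of pointed maps out of the $X_i$. Put $S^m_I:\equiv\bigvee_{i:I}S^m\simeq\Sigma^mI_+$. For $m\geq2$, this type is $(m-1)$-connected, and $\pi_mS^m_I\simeq\ZZ[I]$ because, by (P3), both groups represent the functor $A\mapsto(I\to A)$.

\subsection{Choice}

\begin{de}
Let $n\geq0$. A set $I$ is \emph{$n$-projective} if for every family $Y:I\to U$ of merely inhabited $n$-types, the type $\prod_iY_i$ is merely inhabited. The axiom $\AC_n$ says that every set is $n$-projective.
\end{de}

Finite sets are $n$-projective for all $n$. The axiom $\AC_0$ is the usual axiom of choice of \cite{UF}, Section 3.8. It follows from every $\AC_n$, and it implies excluded middle and the well-ordering theorem (\cite{UF}, Sections 10.1 and 10.4).

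\begin{lem}\label{le:projective}
Let $I$ be $n$-projective.
\begin{enumerate}
\item Two sections of a family of $(n+1)$-types over $I$ are merely equal as soon as they are merely equal at every $i:I$.
\item $H^{m+k}(S^m_I;A)=0$ for $m\geq 0$ and $1\leq k\leq n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply projectivity to the identity types. The group in (2) is $\trunc{0}{I\to K_kA}$, and $K_kA$ is a connected $(n+1)$-type, so (1) applies.
\end{proof}

\subsection{The comparison maps}

Let $\Ext(B,A)$ be the group of isomorphism classes of extensions $0\to A\to E\to B\to0$ of abelian groups. It is a bifunctor, it preserves finite products in $A$, and it has the usual six-term exact sequences (\cite{CF}, Section 2). If $I$ is $0$-projective, then every surjection onto $\ZZ[I]$ merely splits, so $\Ext(\ZZ[I],A)=0$.

\begin{de}
Let $n\geq1$ and $c:X\pto K_nA$. Define $\kappa(c)$ as the composite
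$$H_nX\xrightarrow{\ c_*\ }H_nK_nA\simeq A,$$
where the isomorphism is that of (P2). If $\kappa(c)=0$, then the long exact sequence of $c$ contains an extension
$$0\to A\to H_nC_c\to H_{n-1}X\to0,$$
because $H_{n-1}K_nA=0$. We denote its class by $\varepsilon(c)$. This gives maps
$$\kappa:H^n(X;A)\to\Hom(H_nX,A),\qquad\varepsilon:\ker\kappa\to\Ext(H_{n-1}X,A).$$
\end{de}

\begin{de}\label{de:uct}
We say that \emph{the universal coefficient theorem holds for $X$ and $A$ in degree $n$} if $\varepsilon$ is bijective and $\kappa$ merely has a section that is a homomorphism.
\end{de}

This is a proposition. When it holds, $\varepsilon^{-1}$ and $\kappa$ form the sequence \eqref{eq:uct}.

\begin{lem}\label{le:formal}
\leavevmode
\begin{enumerate}
\item The maps $\kappa$ and $\varepsilon$ are homomorphisms, natural in $X$ and $A$.
\item The map $\kappa$ commutes with the suspension isomorphisms up to a sign that is independent of $X$ and $A$. In particular, $\kappa(\delta u)=\pm\kappa(u)\circ\partial$.
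\item The universal coefficient theorem holds for $X$ and $A$ in degree $n$ if and only if it holds for $\Sigma X$ and $A$ in degree $n+1$.
\item If $X$ is $(n-1)$-connected, then $\kappa$ is bijective in degree $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Naturality follows from that of the long exact sequence and of (P2). All the functors of $A$ involved preserve finite products, and their additions are induced by $+:A\oplus A\to A$. Hence natural maps between them are additive.

(2) The suspension of the class of $c$ is represented by $s\circ\Sigma c$, where $s:\Sigma K_nA\to K_{n+1}A$ is the counit. The map $s$ is an isomorphism on $\pi_{n+1}$, hence on $H_{n+1}$. So the two sides differ by the automorphism
$$A\simeq H_nK_nA\simeq H_{n+1}\Sigma K_nA\xrightarrow{\ s_*\ }H_{n+1}K_{n+1}A\simeq A.$$
Being natural in $A$, it is multiplication by a unit of $\ZZ$.

(3) For $\kappa$, use (2). For $\varepsilon$, the map $\Sigma C_c\simeq C_{\Sigma c}\to C_{s\circ\Sigma c}$ induces a map between the two extensions. On the outer terms it is given by isomorphisms that do not depend on $c$.

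(4) Combine (P2) and (P3).
\end{proof}

\section{Universal coefficients from presentations}\label{se:presentations}

Fix $n\geq1$. We isolate a hypothesis on homology groups that holds constructively for finitely presented groups and holds for all groups under $\AC_n$. One argument then covers both situations.

\subsection{Good presentations}

\begin{de}
A set $I$ is \emph{$n$-good} if it is $n$-projective and $H_k(I_+)=0$ for $1\leq k\leq n$. An abelian group $B$ is \emph{$n$-presentable} if there merely is an exact sequence
$$0\to\ZZ[R]\to\ZZ[I]\to B\to0$$
in which $R$ and $I$ are $n$-good.
\end{de}

\begin{exa}\label{ex:fp}
We have $H_kS^0=0$ for $k\geq1$ by definition. Induction and (P1) show that finite sets are $n$-good. By the Smith normal form algorithm, a finitely presented abelian group merely has a finite presentation with an injective relation matrix. So finitely presented groups are $n$-presentable for every $n$.
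\end{exa}

\begin{prp}\label{pr:all-presentable}
Under $\AC_n$, every set is $n$-good and every abelian group is $n$-presentable.
\end{prp}
\begin{proof}
The vanishing of the homology of a set is Proposition \ref{pr:homology-of-sets} below. Given $B$, take the surjection $\ZZ[B]\to B$. Its kernel is a subgroup of a free abelian group, so it merely has a basis, by the usual argument from excluded middle and well-ordering.
\end{proof}

\subsection{Moore types}

Let $m\geq2$, and let $0\to\ZZ[R]\to\ZZ[I]\to B\to0$ be a presentation by $n$-good sets. Every element of $\ZZ[I]$ is merely represented by a list of elements of $I$ with signs, and such lists form a set. Choose a list for every $r:R$. Concatenating the corresponding loops in $\Omega^mS^m_I$, we get a map $S^m_R\pto S^m_I$ that induces the given inclusion on $\pi_m$. Let $M$ be its cofiber. We call it a \emph{Moore type} of the presentation. It is $(m-1)$-connected, and $\pi_mM\simeq H_mM\simeq B$.

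\begin{lem}\label{le:moore}
For every abelian group $A$, the following hold.
\begin{enumerate}
\item $H_qM=0$ for $m+1\leq q\leq m+n$, and $H^q(M;A)=0$ for $m+2\leq q\leq m+n$.
\item The map $\varepsilon:H^{m+1}(M;A)\to\Ext(B,A)$ is bijective.
\item Let $t:M\pto K_mB$ induce the identity of $B$ on $\pi_m$. Then $t^*$ is surjective on $H^{m+1}(-;A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use the long exact sequences of $S^m_R\to S^m_I\to M$. The terms coming from the wedges vanish by goodness and Lemma \ref{le:projective}. The one exception is $H_mS^m_R$, which injects into $H_mS^m_I$.

(2) By (1), $\kappa$ vanishes in degree $m+1$, so $\varepsilon$ is defined on the whole group. Let $p:M\to\Sigma S^m_R$ be the next map of the cofiber sequence, so that $C_p\simeq\Sigma S^m_I$. The long exact sequence of $p$ gives an extension
$$E:\qquad0\to H_{m+1}\Sigma S^m_R\to H_{m+1}C_p\to B\to0$$
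whose middle term is isomorphic to $\ZZ[I]$. Since $H^{m+1}(S^m_I;A)=0$, every class on $M$ of degree $m+1$ has the form $a\circ p$ with $a:\Sigma S^m_R\pto K_{m+1}A$. The induced map $C_p\to C_{a\circ p}$ shows that
$$\varepsilon(a\circ p)=\kappa(a)_*E .$$
By Lemma \ref{le:formal}(4), $\kappa(a)$ can be any homomorphism. As $\Ext(\ZZ[I],A)=0$, the six-term sequence of $E$ shows that $\varepsilon$ is surjective.

It also shows that if $\varepsilon(a\circ p)=0$, then $\kappa(a)$ extends to $H_{m+1}C_p$. Both $\Sigma S^m_R$ and $C_p$ are $m$-connected, so in this case the class $a$ extends to $C_p$, again by Lemma \ref{le:formal}(4). Thus $a\circ p=0$.

(3) The map $t$ is the $m$-truncation of $M$, so it is $m$-connected and $C_t$ is $(m+1)$-connected. Hence $\kappa$ is injective on $H^{m+2}(C_t;A)$. For $c:H^{m+1}(M;A)$ we have $\kappa(\delta c)=\pm\kappa(c)\circ\partial=0$. Therefore $\delta c=0$, and $c$ lies in the image of $t^*$.
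\end{proof}

\subsection{The exact sequence}

\begin{thm}\label{th:uct}
Let $X$ be a pointed type such that $H_qX$ is $n$-presentable for all $q<n$. Then the universal coefficient theorem holds for $X$ and every abelian group $A$ in degree $n$.
\end{thm}
\begin{proof}
We prove the following by induction on $e$, for $0\leq e\leq n$.
\begin{quote}
Let $m\geq2$ and $N:\equiv m+e$. If $X$ is $(m-1)$-connected and $H_qX$ is $n$-presentable for $q<N$, then the universal coefficient theorem holds for $X$ and $A$ in degree $N$.
\end{quote}
Applied to $\Sigma^2X$ with $m=2$ and $e=n$, this gives the theorem, by Lemma \ref{le:formal}(3). We omit $A$ from the notation for cohomology.

The case $e=0$ is Lemma \ref{le:formal}(4), since $H_{m-1}X=0$.

Let $e\geq1$. By Remark \ref{re:connected}, the map $X\to\trunc{N}{X}$ induces isomorphisms on all the groups in question. So we may assume that $X$ is an $N$-type, and then $\Omega^mX$ is an $e$-type.

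Take a presentation of $B:\equiv\pi_mX\simeq H_mX$ by $n$-good sets $R$ and $I$, with Moore type $M$. For each $i:I$, the loops in $\Omega^mX$ representing the image of $i$ in $B$ form a merely inhabited $e$-type. Choosing one for every $i$ gives a map $S^m_I\pto X$. Its restriction to each sphere of $S^m_R$ is merely null, and the nullhomotopies form an $(e-1)$-type. Choosing one for every $r:R$, we obtain a map
$$f:M\pto X$$
that induces the identity of $B$ on $\pi_m$.

Let $C:\equiv C_f$. This type is $(m-1)$-connected and $H_mC=0$, so it is $m$-connected by (P2). By Lemma \ref{le:moore}(1),
\begin{equation}\label{eq:same-homology}
H_qX\to H_qC\text{ is an isomorphism for }m<q\leq N .
\end{equation}
By (P3), the map $t:M\pto K_mB$ factors through $f$. So Lemma \ref{le:moore}(3) implies that
\begin{equation}\label{eq:onto}
f^*:H^{m+1}(X)\to H^{m+1}(M)\text{ is surjective.}
\end{equation}

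Suppose that $e=1$. The map $f^*$ is an isomorphism in degree $m$ by (P3). Together with \eqref{eq:onto}, this gives an exact sequence
$$0\to H^N(C)\to H^N(X)\xrightarrow{\ f^*\ }H^N(M)\to0 .$$
By Lemma \ref{le:formal}(4) and \eqref{eq:same-homology}, the composite $H^N(C)\to H^N(X)\xrightarrow{\kappa}\Hom(H_NX,A)$ is an isomorphism. Hence $\kappa$ has a section, and $f^*$ maps $\ker\kappa$ isomorphically onto $H^N(M)$. By naturality and Lemma \ref{le:moore}(2), $\varepsilon$ is bijective.

Suppose that $e\geq2$. Then $H^N(M)=0$. The map $f^*$ is surjective in degree $N-1$: for $e=2$ this is \eqref{eq:onto}, and for $e>2$ its target is zero. Therefore $H^N(C)\to H^N(X)$ is an isomorphism. By \eqref{eq:same-homology}, $X\to C$ also induces isomorphisms on $H_N$ and $H_{N-1}$, and the homology of $C$ below degree $N$ is $n$-presentable. Since $C$ is $m$-connected and $N=(m+1)+(e-1)$, the induction hypothesis applies to $C$. The claim for $X$ follows by naturality.
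\end{proof}

\begin{cor}\label{cor:fp}
If $H_qX$ is finitely presented for $q<n$, then the universal coefficient theorem holds for $X$ and every $A$ in degree $n$.
\end{cor}
\begin{proof}
Use Example \ref{ex:fp}.
\end{proof}

\begin{re}
For finite CW complexes, one could also approach this corollary through the cellular descriptions of cohomology and homology in \cite{BF} and \cite{LP}. The argument above needs no cell structure on $X$ and no assumption on $H_nX$ or on $A$.
\end{re}

\section{Choice from universal coefficients}\label{se:choice}

In this section, we say that \emph{$\kappa$ is surjective in degree $k$} if it is surjective for all pointed types and all abelian groups. By Lemma \ref{le:formal}(2), surjectivity in degree $n$ implies surjectivity in every degree $1\leq k\leq n$.

For $m\geq1$, let $M(m)$ be the cofiber of the degree $m$ self-map of $S^1$, and let $p:M(m)\to S^2$ be the collapse map. The long exact sequences give
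\begin{equation}\label{eq:small-moore}
H_2M(m)=H_3M(m)=0,\qquad H^3(M(m);A)=0,\qquad H^2(M(m);A)\simeq A/mA,
\end{equation}
where the last isomorphism is induced by $p^*:A\simeq H^2(S^2;A)\to H^2(M(m);A)$.

The next lemma turns a cohomology class into a nullhomotopy. Its output is an actual path, without truncation, which will let us use it in families.

\begin{lem}\label{le:nullhomotopy}
Let $M$ be a pointed type with $H_2M=H_3M=0$, and let $c:M\pto K_3A$ have fiber $F$. One can construct a homomorphism $\varphi_c:H_2F\to A$ and a function
$$\Big(\sum_{u:F\pto K_2A}\kappa(u)=\varphi_c\Big)\to(c=0),$$
where $0$ is the constant pointed map. In particular, if $\kappa$ is surjective in degree $2$ for the coefficient group $A$, then $H^3(M;A)=0$.
\end{lem}
\begin{proof}
The fibers of $F\to M$ are merely equivalent to $K_2A$, so the cofiber $C$ of this map is $2$-connected. The canonical nullhomotopy of $c$ on $F$ extends $c$ to $\bar c:C\pto K_3A$. By the assumption on $M$, the map $\partial:H_3C\to H_2F$ is an isomorphism. Set
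$$\varphi_c:\equiv\pm\kappa(\bar c)\circ\partial^{-1},$$
with the sign from Lemma \ref{le:formal}(2).

Given $u$ with $\kappa(u)=\varphi_c$, let $\delta u$ be the composite of $C\to\Sigma F$ with the adjoint $\Sigma F\to K_3A$ of $u$. Then $\kappa(\delta u)=\kappa(\bar c)$. By (P3) and Lemma \ref{le:formal}(4), the type $C\pto K_3A$ is a set on which $\kappa$ is injective. So we get a path $\bar c=\delta u$. Restrict it to $M$ and concatenate with the canonical nullhomotopy of $M\to C\to\Sigma F$.
\end{proof}

\subsection{Excluded middle}

For a proposition $P$, let $M_P:\equiv P\join M(2)$, pointed by the basepoint of $M(2)$.

\begin{lem}\label{le:homology-MP}
The map $H_qM(2)\to H_qM_P$ is surjective for every $q$. Hence $H_2M_P=H_3M_P=0$, and all homology groups of $M_P$ are finitely generated.
\end{lem}
\begin{proof}
Let $K$ be a pointed type and put $V:\equiv M(2)\wedge K$. We use the modality of (P6). The type $M_P\wedge K$ is contractible under the assumption $P$, so it is modal. If $Z$ is pointed and modal, then so is $K\pto Z$. By the smash-product adjunction, restriction along $V\to M_P\wedge K$ is then an equivalence on pointed maps into $Z$. So $V\to M_P\wedge K$ is identified with the unit $V\to P\join V$.

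By left exactness, the $r$-fold looping of this unit is the unit $\Omega^rV\to P\join\Omega^rV$. The latter is surjective, because $\Omega^rV$ has a point. Thus $V\to M_P\wedge K$ is surjective on all homotopy groups. Take $K\equiv K_j\ZZ$ and pass to the colimit.
\end{proof}

\begin{lem}\label{le:partial}
Suppose that $H^3(M_P;A)=0$. Then for every function $g:P\to A$ there merely is $a:A$ such that $g(w)-a\in2A$ for all $w:P$.
\end{lem}
\begin{proof}
Let $L:\equiv(M(2)\pto K_3A)$. A pointed map out of $P\join M(2)$ consists of a pointed map out of $M(2)$ and, for every $w:P$, a nullhomotopy of that map. So there is a fiber sequence
$$(M_P\pto K_3A)\to L\to(P\to L).$$
Its first term is connected by assumption, so $\pi_1L\to\pi_1(P\to L)$ is surjective. In other words, every function $P\to\Omega L$ is merely equal to a constant function.

Now $\Omega L\simeq(M(2)\pto K_2A)$, and precomposition with $p$ gives a function $A\simeq\Omega^2K_2A\to\Omega L$. Compose it with $g$, and let $\ell:\Omega L$ be a constant equal to the result. By \eqref{eq:small-moore}, the class of $\ell$ lies in $A/2A$. Any representative $a$ of this class has the required property.
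\end{proof}

\begin{prp}\label{pr:lem}
\leavevmode
\begin{enumerate}
\item If $H^3(M_P;A)=0$ for all $P$ and $A$, then excluded middle holds. In particular, it holds if $\kappa$ is surjective in degree $2$.
\item Let $A$ be $\ZZ$ or $\ZZ/2$. If $H^3(M_P;A)=0$ for all $P$, then $\neg Q\vee\neg\neg Q$ holds for every proposition $Q$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) Let $A$ be the subgroup $\{a:\ZZ/2\mid a=0\vee P\}$, and let $g:P\to A$ have the value $1$. Since $2A=0$, Lemma \ref{le:partial} gives $a:A$ such that $P$ implies $a=1$. Equality in $\ZZ/2$ is decidable. If $a=0$, then $\neg P$. If $a=1$, then $P$ holds by the definition of $A$. The second sentence follows from Lemmas \ref{le:nullhomotopy} and \ref{le:homology-MP}.

(2) The type $P:\equiv Q+\neg Q$ is a proposition. Let $g$ be $1$ on the first summand and $0$ on the second, and take $a$ as in Lemma \ref{le:partial}. If $a$ is even, then $\neg Q$. If it is odd, then $\neg\neg Q$.
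\end{proof}

\subsection{Choice for sets}

Once equality in a set is decidable, a wedge indexed by that set retracts onto each of its summands. This lets us make many choices at once.

\begin{lem}\label{le:families}
Assume excluded middle, and assume that $\kappa$ is surjective in degree $k$. Let $X_i$ be pointed types and $\varphi_i:H_kX_i\to A_i$ homomorphisms, indexed by a set $I$. Then there merely is a family of pointed maps $u_i:X_i\pto K_kA_i$ with $\kappa(u_i)=\varphi_i$.
\end{lem}
\begin{proof}
Let $X:\equiv\bigvee_iX_i$, with inclusions $\iota_i$. Let $r_i:X\pto X_i$ be the identity on the $i$-th summand and constant on the others. Put $A:\equiv\prod_iA_i$, and let $\varphi:H_kX\to A$ have components $\varphi_i\circ(r_i)_*$. There merely is a single map $u:X\pto K_kA$ with $\kappa(u)=\varphi$. Take $u_i:\equiv K_k(\mathrm{pr}_i)\circ u\circ\iota_i$.
\end{proof}

\begin{lem}\label{le:torsors}
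Assume that $\kappa$ is surjective in degree $2$. Suppose given, for every element $i$ of a set $I$, an integer $m_i\geq1$, an abelian group $A_i$ with $m_iA_i=0$, and an $A_i$-torsor $T_i$. Then $\prod_iT_i$ is merely inhabited.
\end{lem}
\begin{proof}
Excluded middle holds by Proposition \ref{pr:lem}. Let $L_i:\equiv(M(m_i)\pto K_3A_i)$, and let
$$\gamma_i:K_1A_i\simeq(S^2\pto K_3A_i)\pto L_i$$
be precomposition with $p$. By \eqref{eq:small-moore}, the type $L_i$ is connected, and $\gamma_i$ induces on $\pi_1$ the projection $A_i\to A_i/m_iA_i$, which is an isomorphism. So the composite $K_1A_i\to L_i\to\trunc{1}{L_i}$ is an equivalence. In particular, a path $\gamma_i(z)=0$ yields a path $z=\pt$.

Regard $T_i$ as a point of $K_1A_i$ and put $c_i:\equiv\gamma_i(T_i)$. Apply Lemma \ref{le:families} to the fibers of the maps $c_i$ and the homomorphisms $\varphi_{c_i}$. By Lemma \ref{le:nullhomotopy}, we merely get a family of paths $c_i=0$. It gives a family of paths $T_i=\pt$, that is, a point of every $T_i$.
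\end{proof}

The next proof follows the pattern of Blass's arguments in \cite{Bla1}, \cite{Bla2}: first choose finite subsets, and then shrink them. We have to arrange that every torsor involved is under a group of known finite exponent.

\begin{prp}\label{pr:ac0}
If $\kappa$ is surjective in degree $2$, then $\AC_0$ holds.
\end{prp}
\begin{proof}
We may use excluded middle. Let $Y_i$ be merely inhabited sets, indexed by a set $I$. The finite subsets of $Y_i$ form an abelian group killed by $2$, under symmetric difference. The subsets of odd size are a torsor under the subgroup of subsets of even size. By Lemma \ref{le:torsors}, we can choose a nonempty finite subset $F_i\subset Y_i$ for every $i$.

Next, consider the set of pairs $(i,F)$, where $F\subset Y_i$ is finite of size $m\geq2$. The set
$$T_{i,F}:\equiv\Big\{g:F\to\ZZ/m\ \Big|\ \sum_{y:F}g(y)=1\Big\}$$
is a torsor under the group of functions with sum $0$, which is killed by $m$. By Lemma \ref{le:torsors}, we can choose $g_{i,F}:T_{i,F}$ for all pairs at once.

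A constant function $F\to\ZZ/m$ has sum $0$, so $g_{i,F}$ is not constant. Order $\ZZ/m$ as $0<1<\ldots<m-1$, and let $s_i(F)$ be the subset where $g_{i,F}$ takes its least value. It is a nonempty proper subset of $F$. Starting from $F_i$ and applying $s_i$ as long as there are at least two elements, we arrive at a specified element of $Y_i$.
\end{proof}

\subsection{The main theorem}

\begin{lem}\label{le:gerbes}
Assume excluded middle, and assume that $\kappa$ is surjective in degree $k\geq1$. Let $Y_i$ be $(k-1)$-connected $k$-types with abelian $k$-th homotopy groups, indexed by a set. Then $\prod_iY_i$ is merely inhabited.
\end{lem}
\begin{proof}
Put $A_i:\equiv H_k((Y_i)_+)$. Applied to the identity homomorphisms, Lemma \ref{le:families} gives a family of maps $u_i:Y_i\to K_kA_i$ whose pointed extensions to $(Y_i)_+$ are isomorphisms on $H_k$.

We claim that every $u_i$ is an equivalence. This is a proposition, so we may pick a basepoint of $Y_i$ and a path making $u_i$ pointed. In the cofiber sequence $S^0\to(Y_i)_+\to Y_i$, the first map has a retraction, so the second is an isomorphism on $H_k$. Thus $u_i$ is an isomorphism on $H_k$, and hence on $\pi_k$ by (P2). The claim follows from Whitehead's theorem for truncated types (\cite{UF}, Theorem 8.8.3).

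Now $i\mapsto u_i^{-1}(\pt)$ is the required section.
\end{proof}

\begin{thm}\label{th:main-result}
For every $n\geq2$, the following are equivalent:
\begin{enumerate}
\item the axiom $\AC_n$;
\item the universal coefficient theorem holds in degree $n$ for all pointed types $X$ and all abelian groups $A$;
\item the map $\kappa:H^n(X;A)\to\Hom(H_nX,A)$ is surjective for all pointed types $X$ and all abelian groups $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{pr:all-presentable} and Theorem \ref{th:uct} show that (1) implies (2). Clearly (2) implies (3).

Assume (3). Then $\kappa$ is surjective in degrees $1,\ldots,n$, and excluded middle and $\AC_0$ hold by Propositions \ref{pr:lem} and \ref{pr:ac0}. We prove $\AC_k$ for $k\leq n$ by induction on $k$.

The case $k=1$ needs some care, since fundamental groups need not be abelian. Let $Y_i$ be merely inhabited $1$-types. By $\AC_0$ we can choose a component of each, so we may assume that they are connected. The isomorphism class of $\pi_1(Y_i,y)$ does not depend on $y$. By the well-ordering theorem, there is a least ordinal $\alpha_i$ that is merely in bijection with this group. This description determines $\alpha_i$ uniquely, so $i\mapsto\alpha_i$ is a function.

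Consider the group structures $G$ on the set $\alpha_i$ for which the classifying type $BG$ is merely equivalent to $Y_i$. They form a merely inhabited set in $U$. By $\AC_0$, choose such a $G_i$ for every $i$. The type of equivalences
$$E_i:\equiv(BG_i\simeq Y_i)$$
is a merely inhabited $1$-type. Its fundamental group at any point is isomorphic to $\prod_{x:BG_i}(x=x)$, which is the center of $G_i$ and so is abelian. Choose a component of every $E_i$ by $\AC_0$, and then a point of that component by Lemma \ref{le:gerbes}. Evaluating these equivalences at the basepoints gives a section of $Y$.

Finally, let $2\leq k\leq n$, and let $Y_i$ be merely inhabited $k$-types. By $\AC_{k-1}$, choose points $y_i:\trunc{k-1}{Y_i}$. The fiber of $Y_i\to\trunc{k-1}{Y_i}$ over $y_i$ is a $(k-1)$-connected $k$-type, and its $k$-th homotopy groups are abelian. Lemma \ref{le:gerbes} gives a point in each of these fibers.
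\end{proof}

\section{Applications}\label{se:appls}

\subsection{Computing homology from cohomology}

Let $X$ be a pointed type with finitely presented homology groups. Each of them is a direct sum of a free group of finite rank and a finite group $T$, and $\Ext(T,\ZZ)$ is merely isomorphic to $T$. By Corollary \ref{cor:fp}, for $n\geq1$ the group $H_nX$ has the same rank as $H^n(X;\ZZ)$ and the same torsion as $H^{n+1}(X;\ZZ)$. Thus, for such types, the output of the cohomological Serre spectral sequence determines the homology.

\begin{exa}
Let $X$ be the $3$-connected cover of $S^3$. In \cite{Kry1}, Section 5, it is computed that $H^4(X;\ZZ)=0$ and $H^5(X;\ZZ)\simeq\ZZ/2$, and it is pointed out that a universal coefficient theorem would then give $\pi_4S^3$. We can now finish this argument.

By (P2), $H_qX=0$ for $q<4$ and $H_4X\simeq\pi_4S^3$. The latter group is finitely presented (\cite{BLMM}), so Corollary \ref{cor:fp} applies in degrees $4$ and $5$. In degree $4$ it gives $\Hom(\pi_4S^3,\ZZ)=0$, so $\pi_4S^3$ is finite. In degree $5$ it gives an exact sequence
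$$0\to\Ext(\pi_4S^3,\ZZ)\to\ZZ/2\to\Hom(H_5X,\ZZ)\to0 .$$
The last group is torsion-free, hence zero. We recover Brunerie's theorem \cite{Bru} that $\pi_4S^3\simeq\ZZ/2$.
\end{exa}

\subsection{Finitely generated homology}

The hypothesis of Corollary \ref{cor:fp} cannot be relaxed to finite generation.

\begin{thm}\label{th:fg}
Let $n\geq3$. Excluded middle holds if and only if the universal coefficient theorem holds in degree $n$ for all coefficients and all pointed types with finitely generated homology groups.
\end{thm}
\begin{proof}
Under excluded middle, every subgroup of $\ZZ$ is cyclic, and by induction every subgroup of $\ZZ^r$ is finitely generated. So finitely generated abelian groups are finitely presented, and Corollary \ref{cor:fp} applies.

Conversely, apply the universal coefficient theorem to $\Sigma^{n-3}M_P$. By Lemma \ref{le:homology-MP}, this type has finitely generated homology, which vanishes in degrees $n-1$ and $n$. Hence $H^3(M_P;A)=0$ for all $P$ and $A$, and Proposition \ref{pr:lem}(1) applies.
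\end{proof}

\subsection{Fixed coefficients}

Restricting the coefficients does not make the theorem constructive either.

\begin{cor}
Let $A$ be $\ZZ$ or $\ZZ/2$. Each of the following implies that $\neg Q\vee\neg\neg Q$ holds for all propositions $Q$:
\begin{itemize}
\item $\kappa:H^2(X;A)\to\Hom(H_2X,A)$ is surjective for all $X$;
\item $H^3(X;A)=0$ whenever $H_2X=H_3X=0$.
\end{itemize}
\end{cor}
\begin{proof}
The first statement implies the second by Lemma \ref{le:nullhomotopy}. Now use Lemma \ref{le:homology-MP} and Proposition \ref{pr:lem}(2).
\end{proof}

This weak form of excluded middle fails in the $\infty$-topos of sheaves on the real line, as the open set $(0,\infty)$ shows. Since that $\infty$-topos models HoTT (\cite{Shu2}), neither statement is provable.

\subsection{Future work}

Two cases are not settled here. We have not determined the exact strength of the universal coefficient theorem for all types with the single coefficient group $\ZZ$; our proof of choice uses many coefficient groups. We have also left out degree $1$. There $\AC_1$ suffices, by Proposition \ref{pr:all-presentable} and Theorem \ref{th:uct}, but our derivation of excluded middle needs degree $2$.

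\section{Appendix: technicalities}\label{se:lemmas}

Throughout this section, $n\geq1$ and we assume $\AC_n$. In particular, we may use excluded middle and choice for sets. Fix a set $I$ and put $B:\equiv\ZZ[I]$. The letters $J,J',J''$ denote finite subsets of $I$.

\subsection{Complete groups}

\begin{de}
A \emph{group with projections} is an abelian group $G$ with endomorphisms $e_J$ such that $e_Je_{J'}=e_{J\cap J'}$. Morphisms are homomorphisms that commute with all $e_J$. Let $\widehat G$ be the group of families $(x_J)$ of elements of $G$ such that $e_Jx_{J'}=x_J$ whenever $J\subseteq J'$. We call $G$ \emph{complete} if the map $G\to\widehat G$, $x\mapsto(e_Jx)$, is bijective.
\end{de}

\begin{lem}\label{le:exact}
The functor $G\mapsto\widehat G$ is exact. Consequently, in an exact sequence $G_1\to G_2\to G_3\to G_4\to G_5$ of groups with projections, $G_3$ is complete if the other four are. A retract of a complete group is complete.
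\end{lem}
\begin{proof}
Put
$$p_J:\equiv\sum_{J''\subseteq J}(-1)^{|J\setminus J''|}e_{J''}.$$
If $J\subseteq J'$, then $e_{J'}p_J=p_J$. Otherwise there is $i\in J\setminus J'$, and the terms of $e_{J'}p_J$ cancel in pairs that differ by $i$. It follows that the $p_J$ are orthogonal idempotents. By M\"obius inversion, $e_J=\sum_{J''\subseteq J}p_{J''}$.

Hence $e_JG=\bigoplus_{J''\subseteq J}p_{J''}G$, and there is a natural isomorphism $\widehat G\simeq\prod_Jp_JG$. Taking the image of a natural idempotent is exact, and products are exact by $\AC_0$. The second claim is the five lemma. The third holds because a retract of an isomorphism is an isomorphism.
\end{proof}

\subsection{Cohomology of Eilenberg--Mac Lane spaces}

Let $e_J:B\to B$ be the projection onto $\ZZ[J]$. It acts diagonally on $B^s$, and so the cohomology groups of $K_j(B^s)$ are groups with projections. Note that unreduced cohomology differs from reduced cohomology by a summand $A$ in degree $0$. All $e_J$ act on this summand as the identity, so it is complete. Thus the next statement is the same for both versions.

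\begin{lem}\label{le:complete}
For all $j,s\geq0$, all $q\leq j+n+1$ and all $A$, the group $H^q(K_j(B^s);A)$ is complete.
\end{lem}
\begin{proof}
We induct on $j$, for all $s$ at once.

Let $j=0$. The cohomology of the set $B^s$ vanishes in degrees $1,\ldots,n+1$ by Lemma \ref{le:projective}. In degree $0$, the unreduced cohomology is the group of functions $B^s\to A$. Let $(g_J)$ be a family of such functions with $g_{J'}\circ e_J=g_J$ for $J\subseteq J'$. Every $b:B^s$ is fixed by $e_J$ for all sufficiently large $J$, and $g_J(b)$ is the same for all $J$ with $e_Jb=b$. This common value defines the unique function $g$ with $g\circ e_J=g_J$ for all $J$.

Let $j\geq1$, and put $Y:\equiv K_j(B^s)$ and $V:\equiv\Omega Y\simeq K_{j-1}(B^s)$. We use the Ganea filtration of $Y$, in the form given by the join construction \cite{Rij}. For $t\geq1$, let
$$Y_t:\equiv\sum_{y:Y}(\pt=y)^{\join t}.$$
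By (P5), the projection $Y_t\to Y$ is $(t-2)$-connected. So it is enough to prove that $H^q(Y_t;A)$ is complete for all $t\geq2$ and $q\leq j+n+1$.

Sum the pushout defining $(\pt=y)\join(\pt=y)^{\join t}$ over $y:Y$. Since $\sum_y(\pt=y)$ is contractible, this exhibits $Y_{t+1}$ as the cofiber of a map $V^{\join t}\to Y_t$. We obtain a cofiber sequence
\begin{equation}\label{eq:ganea}
Y_t\to Y_{t+1}\to Q_t,\qquad Q_t:\equiv\Sigma V^{\join t}\simeq\Sigma^tV^{\wedge t}.
\end{equation}
A pointed self-map of $Y$ acts on the spans that define these joins. Hence $Y_t$ is functorial in $Y$ and \eqref{eq:ganea} is natural, so its long exact sequence is one of groups with projections.

If $L$ is a loop space, then $V\pto L$ is a direct factor of $V\to L$, naturally in $V$. Applying this $t$ times shows that the cohomology of $V^{\wedge t}$ is a natural retract of the unreduced cohomology of $V^t\simeq K_{j-1}(B^{st})$. By the induction hypothesis,
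\begin{equation}\label{eq:layers}
H^q(Q_t;A)\text{ is complete for }q\leq j+n+t .
\end{equation}

As $Y_1$ is contractible, $Y_2\simeq Q_1$, which settles $t=2$. For $t\geq2$ and $q\leq j+n+1$, consider the exact sequence
$$H^{q-1}(Y_t)\to H^q(Q_t)\to H^q(Y_{t+1})\to H^q(Y_t)\to H^{q+1}(Q_t).$$
The terms involving $Y_t$ are complete by induction on $t$. Those involving $Q_t$ are complete by \eqref{eq:layers}, because $q+1\leq j+n+t$. Lemma \ref{le:exact} finishes the step.
\end{proof}

\subsection{The homology of a set}

Let $j\geq n+3$, and put
$$X:\equiv I_+\wedge K_j\ZZ\simeq\bigvee_{i:I}K_j\ZZ,\qquad Z:\equiv K_jB .$$
Let $f:X\pto Z$ be the map whose $i$-th component is induced by the $i$-th generator $\ZZ\to B$.

\begin{lem}\label{le:wedge-cohomology}
The map $f^*:H^q(Z;A)\to H^q(X;A)$ is bijective for all $A$ and all $j\leq q\leq j+n+1$.
\end{lem}
\begin{proof}
Put $X_J:\equiv\bigvee_{i\in J}K_j\ZZ$ and $Z_J:\equiv K_j(\ZZ[J])$, and let $r_J:Z\to Z_J$ be the projection. The self-map $e_J$ of $Z$ is $r_J$ followed by the inclusion. The map $X_J\to Z_J$ is the inclusion of a finite wedge into the product, so it is $(2j-2)$-connected by (P5) and induction on $|J|$. Since $2j-2\geq j+n+1$, it induces an isomorphism on $H^q$.

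Suppose that $f^*c=0$. Then $c$ vanishes on every $X_J$, hence on every $Z_J$. So $e_J^*c=0$ for all $J$, and $c=0$ by Lemma \ref{le:complete}.

Now let $x:H^q(X;A)$. For every $J$, there is a unique class $c_J$ on $Z_J$ that agrees with $x$ on $X_J$. By uniqueness, $c_{J'}$ restricts to $c_J$ for $J\subseteq J'$, and so $e_J^*r_{J'}^*c_{J'}=r_J^*c_J$. By Lemma \ref{le:complete}, there is a class $c$ on $Z$ with $e_J^*c=r_J^*c_J$ for all $J$. Its restriction to $Z_J$ is $c_J$. In particular, $f^*c$ and $x$ agree on every summand of $X$.

These two classes are represented by functions $I\to(K_j\ZZ\pto K_qA)$, and the codomain is an $(n+1)$-type by (P3). So $f^*c=x$ by Lemma \ref{le:projective}(1).
\end{proof}

\begin{prp}\label{pr:homology-of-sets}
Under $\AC_n$, we have $H_k(I_+)=0$ for every set $I$ and all $1\leq k\leq n$.
\end{prp}
\begin{proof}
By the definition of homology, it is enough to show that $\pi_{j+k}X=0$ for every $j\geq n+3$, with $X$ as above. The type $X$ is $(j-1)$-connected. The map $f$ is an isomorphism on $\pi_j$, by (P3) and the case $q=j$ of Lemma \ref{le:wedge-cohomology}.

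We induct on $k$. Assume that $\pi_{j+i}X=0$ for $0<i<k$, and put $T:\equiv\pi_{j+k}X$ and $X':\equiv\trunc{j+k}{X}$. The map $f$ factors through a map $X'\pto Z$, whose fiber is $K_{j+k}T$. By (P4), $X'$ is the fiber of some $c:Z\pto K_{j+k+1}T$. Then $f^*c=0$, so $c=0$ by the injectivity in Lemma \ref{le:wedge-cohomology}.

Therefore $X'$ is merely equivalent to $Z\times K_{j+k}T$. The second projection gives a class $x:H^{j+k}(X;T)$ that induces an isomorphism on $\pi_{j+k}$. By the surjectivity in Lemma \ref{le:wedge-cohomology}, $x$ factors through $Z$. Since $\pi_{j+k}Z=0$, we conclude that $T=0$.
\end{proof}

\end{document}
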